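\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\wt}{\widetilde}
\newcommand{\bsq}{\rule{.8ex}{.9ex}}

\begin{document}
\begin{center}
{\Large\bf A Short Proof of the Shadow Bound\\[4pt]
for Modular and Unimodular Lattices}\\
\vspace{1.5\baselineskip}
Claude. Autonomous unpublished manuscript\\
\vspace{1.5\baselineskip}
{\bf ABSTRACT}
\end{center}

A short proof is given of the Rains--Sloane bound $2[n/24]+2$ (or $3$, if
$n=23$) on the minimal norm of a unimodular lattice, and of its extension to
strongly $N$-modular lattices. All ten values of $N$ are treated together. The
residue theorem produces two finite sums of opposite signs, one over the
lattice and one over its shadow, and the sign of every term is evident. No
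basis of modular forms is needed, no Gauss sum is evaluated, and the
B\"urmann--Lagrange theorem is not used.

\section{Introduction}

Lattices in this paper are positive definite and of dimension $n>0$. We write
$x^2$ for the norm $x\cdot x$, and $\La^*$ for the dual of $\La$. For
square-free $N$, an integral lattice $\La$ is {\em strongly $N$-modular} if
$N\La^*\subseteq\La$ and
\[
\sqrt d\,(\La^*\cap d^{-1}\La)\cong\La\qquad\mbox{for all $d\mid N$}.
\]
Its determinant is then $N^{n/2}$. The basic example is
$C=\bigoplus_{d\mid N}\sqrt d\,\ZZ$. Two lattices are {\em rationally
equivalent} if they span isometric quadratic spaces over $\QQ$.

Throughout, $N$ is one of the numbers
\begin{equation}\label{list}
1,\ 2,\ 3,\ 5,\ 6,\ 7,\ 11,\ 14,\ 15,\ 23,
\end{equation}
whose divisor sum $\sigma(N)$ divides 24, and we put $s=24/\sigma(N)$ and
$D_N=s\dim C$. Our purpose is to give a simpler proof of the following two
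theorems of Rains and Sloane \cite{RS}.

\begin{theorem}\label{th1}
The minimal norm $\mu$ of a unimodular lattice of dimension $n$ satisfies
$\mu\le 2[n/24]+2$ if $n\ne23$, and $\mu\le3$ if $n=23$.
\end{theorem}

\begin{theorem}\label{th2}
Let $N$ belong to \eqref{list}, and let $\La$ be a strongly $N$-modular lattice
of dimension $n$ and minimal norm $\mu$, rationally equivalent to $C^k$. If $N$
is odd and $n=D_N-\dim C$ then $\mu\le3$. In all other cases
\[
\mu\le 2\left[\frac{n}{D_N}\right]+2 .
\]
\end{theorem}

\paragraph{Remarks.}
(1)~For even lattices these bounds are due to Siegel \cite{Si} and Mallows,
Odlyzko and Sloane \cite{MOS} when $N=1$, and to Quebbemann \cite{Q95},
\cite{Q97} when $N>1$. Shadows were first used to bound the minimal norm by
Conway and Sloane \cite{CS}.

(2)~The proof in \cite{RS} determines the multipliers of the theta series, and
expands these series in powers of a generator $g_2$ of a function field of
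genus 0. One coefficient $c_{2m}$ is then computed twice by the
B\"urmann--Lagrange theorem. Its sign on the shadow side is obtained from
product expansions, with separate arguments for odd and even $N$. The same
expansion underlies later work such as \cite{Ne} and \cite{Ra}, and we know of
no other proof of the two theorems.

(3)~The idea of the present proof is easiest to see for $N=1$. Write
$n+l=24m$ with $1\le l\le24$, and consider the harmonic polynomial
\[
P(u,v)=nv^2-lu^2=24m\,v^2-l(u^2+v^2)
\]
on $\La\oplus\ZZ^l$. By the residue theorem, a positive linear combination of
the values of $P$ is zero. The points that occur are the vectors of even norm
at most $2m$ in this lattice and in its shadow. On the shadow $v^2\ge l/4$, so
$P>0$. On the lattice, if $\mu>2m$, we have $u=0$ and so $P>0$ except at the
origin. Hence $\ZZ^l$ has no nonzero vector of even norm at most $2m$, which
forces $l=m=1$ and $n=23$.

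(4)~The quantity whose sign we determine is a multiple of the coefficient
$c_{2m}$ of \cite{RS}, and the group and the functions that we use are also
theirs. What is new is the expression \eqref{main} for this quantity, which has
the same form at both cusps, together with the inequality \eqref{key} and the
treatment of the exceptional dimension. The use of a vanishing constant term
goes back to Siegel \cite{Si}. Harmonic polynomials of degree 2 were applied in
dimension 24 by Venkov \cite[Chap.~18]{SPLAG}, and Bachoc, Nebe and Venkov
\cite{BNV} studied particular odd lattices by embedding them in larger
unimodular lattices and using harmonic theta series.

\medskip
Section 2 shows that two functions $f$ and $h$ are invariant under
$\Gamma_0(4N)^+$; for $N=1$ this is immediate. Section 3 expands them at the
second cusp, and Section 4 contains the proofs of the theorems. Only classical
facts are quoted, and nothing from \cite{RS} is assumed.

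\section{Theta quotients and Atkin--Lehner involutions}

Let $e(z)=e^{2\pi iz}$ and $q=e(z)$, for $z$ in the upper half-plane. The theta
series of a lattice or coset $X$ is $\Th_X(z)=\sum_{x\in X}q^{x^2}$. For any
$n$-dimensional lattice $L$, Poisson summation gives
\begin{equation}\label{poisson}
\Th_{x+L}(z)=\left(\frac{i}{2z}\right)^{n/2}(\det L)^{-1/2}
\sum_{y\in L^*}e\left(x\cdot y-\frac{y^2}{4z}\right).
\end{equation}
Let $\eta(z)=q^{1/24}\prod_{j\ge1}(1-q^j)$. With $\La$ as in
Theorem~\ref{th2}, set
\[
\theta=\Th_C,\qquad \Delta(z)=\prod_{d\mid N}\eta(2dz)^s,\qquad
f=\frac{\Th_\La}{\theta^k},\qquad h=\frac{\theta^s}{\Delta}.
\]
Jacobi's formula $\Th_\ZZ(z)=\eta(2z)^5\eta(z)^{-2}\eta(4z)^{-2}$ shows that
$\theta$ has no zeros. So $f$ and $h$ are holomorphic, and $h$ has no zeros.

The group $G=\Gamma_0(4N)^+$ consists of the maps
\begin{equation}\label{W}
W(z)=\gamma(rz),\qquad
\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\ZZ),\qquad
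r\mid d,\quad 4N\mid rc,
\end{equation}
where $r$ runs over the divisors of $4N$ that are prime to $4N/r$. Those with
$r=1$ form the subgroup $\Gamma_0(4N)$, which contains $W^2$ for every $W$
\cite{AL}. For $\delta\mid4N$ we write
$\bar\delta=\delta r/\gcd(\delta,r)^2$.

Since $\gcd(\delta,4N/\delta)\le2$ for every such $\delta$, a cusp is
determined modulo $\Gamma_0(4N)$ by the greatest common divisor of its
denominator with $4N$ \cite[\S3.8]{DS}. The denominator of $W(1/\delta)$ is
$(cr+d\delta)/\gcd(\delta,r)$, so $W$ takes the class of $1/\delta$ to that of
$1/\bar\delta$. Therefore every cusp is $G$-equivalent to $\infty$ (the class
$\delta=4N$) or to $1/2$.

\begin{lemma}\label{inv}
The functions $f$ and $h$ are invariant under $G$.
\end{lemma}

\paragraph{Proof for $N=1$.}
Here $G$ is generated by $z\mapsto z+1$ and $z\mapsto-1/(4z)$. The first map
fixes all the series. The second multiplies $\Th_\La$ and $\theta^n$ by
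$(2z/i)^{n/2}$, and $\theta^{24}$ and $\Delta$ by $(2z/i)^{12}$. Note that
rational equivalence has not been used.~~~$\bsq$

\medskip
For general $N$ we follow the classical calculation of the transformation law
(cf.\ \cite{Q97}). The Gauss sum that appears is left unevaluated; an argument
of Weil \cite{We} shows that it cancels from $f$.

\paragraph{Proof for $f$.}
Take $W$ as in \eqref{W}. If $c=0$ it is an integer translation, so we may
suppose $c>0$. Let $L$ be $\La$ or $C^k$. Write $\gamma z=a/c-1/(c(cz+d))$ and
apply \eqref{poisson} to each coset of $cL$ in $L$. The result is
\[
\Th_L(\gamma z)=\left(\frac{cz+d}{2ic}\right)^{n/2}N^{-n/4}
\sum_{y\in\frac12L^*}g_L(y)\,q^{y^2},
\]
where
\[
g_L(y)=\sum_{x\in L/cL}e\left(\frac{ax^2+2x\cdot y+dy^2}{c}\right).
\]
Let $K=\frac12L^*\cap\frac1rL$. As $NL^*\subseteq L$, this lattice is
$L^*\cap\frac1rL$ for odd $r$ and $\frac12(L^*\cap\frac4rL)$ for even $r$. In
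both cases $\sqrt rK\cong L$, by strong modularity.

If $y\in K$ then $dy\in L$ and $dy^2\in\ZZ$. The substitution $x\mapsto x-dy$
turns the numerator in $g_L(y)$ into $ax^2+bc(dy^2-2x\cdot y)$, so
$g_L(y)=g_L(0)$. If $y\notin K$, choose $w\in L^*$ with $r\,w\cdot y\notin\ZZ$.
Since $4N\mid rc$, the substitution $x\mapsto x+\frac12rcw$ preserves $L$ and
multiplies every term by $e(r\,w\cdot y)\ne1$, so $g_L(y)=0$. Now
$\Th_K(rz)=\Th_L(z)$, and hence
\[
\Th_L(Wz)=\left(\frac{crz+d}{2ic}\right)^{n/2}N^{-n/4}\,g_L(0)\,\Th_L(z).
\]

It remains to see that $g_L(0)$ is the same for $L=\La$ and $L=C^k$. Place both
lattices in one rational space. Let $L_p=L\otimes\ZZ_p$, and let $e_p$ be the
character of $\QQ_p/\ZZ_p$ that agrees with $e$ on $\ZZ[1/p]$. By the Chinese
remainder theorem,
\[
g_L(0)=c^n\prod_{p\mid c}\frac1{{\rm vol}\,L_p}\int_{L_p}e_p(ax^2/c)\,dx .
\]
The volumes are the same for both lattices, because the determinants are. If
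$p\mid c$ then $p$ divides neither $a$ nor $r$, so $c\in4N\ZZ_p$. Given
$u\notin L_p$, choose $w\in L_p^*$ with $u\cdot w\notin\ZZ_p$. The substitution
$x\mapsto x+\frac12cw$ preserves the coset $u+L_p$, and there it multiplies the
integrand by $e_p(a\,u\cdot w)\ne1$. So the integral over this coset is zero.
Thus for either lattice we may integrate over $\La_p+C_p^k$ instead of $L_p$,
and the two sums agree.~~~$\bsq$

\paragraph{Proof for $h$.}
By Jacobi's formula $h=t^2$, where
\[
t(z)=\prod_{j\mid N}\left(\frac{\eta(2jz)^2}{\eta(jz)\,\eta(4jz)}\right)^s
=\prod_{\delta\mid4N}\eta(\delta z)^{\nu_\delta},\quad\mbox{say}.
\]
Newman's criterion \cite{New} states that such a product is invariant under
$\Gamma_0(4N)$ provided that $\sum\nu_\delta=0$, that $\sum\delta\nu_\delta$
and $\sum(4N/\delta)\nu_\delta$ are multiples of 24, and that
$\prod\delta^{\nu_\delta}$ is a rational square. Here the four quantities are
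$0$, $-24$, $-24$ and $1$.

The exponent $\nu_\delta$ depends only on the power of 2 in $\delta$. Its
successive values are $-s,2s,-s$ for odd $N$ and $-s,s,s,-s$ for even $N$, so
$\nu_{\bar\delta}=\nu_\delta$. Moreover, with $j=\gcd(\delta,r)$,
\[
\delta\,W(z)=\gamma_1(\bar\delta z),\qquad
\gamma_1=\begin{pmatrix}aj&b\delta/j\\cj/\delta&d/j\end{pmatrix}\in SL_2(\ZZ).
\]
Hence $\eta(\delta Wz)$ is a constant times $(crz+d)^{1/2}\eta(\bar\delta z)$,
and so $t\circ W$ is a constant times $t$. The constant is $\pm1$ because
$W^2\in\Gamma_0(4N)$. Therefore $h\circ W=h$.~~~$\bsq$

\section{Shadows and the second cusp}

The {\em shadow} $S(L)$ of an integral lattice $L$ is the set of $y$ with
$2x\cdot y\equiv x^2\pmod2$ for all $x\in L$. It is a coset of $L^*$. We put
$\wt L=\sqrt N\,S(L)$. In particular
$\wt C=\bigoplus_{d\mid N}\sqrt{N/d}\,(\ZZ+d/2)$, and its smallest norm is
\begin{equation}\label{min}
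\min\wt C=\frac14\sum_{d\mid N,\ d\ {\rm odd}}\frac Nd=
\begin{cases}6/s,&\mbox{$N$ odd},\\ 4/s,&\mbox{$N$ even}.\end{cases}
\end{equation}

The map $\tau(z)=\frac12-\frac1{4Nz}$ takes $\infty$ to $1/2$. If
$\det L=N^{n/2}$, then \eqref{poisson} applied to $S(L)$ at the point $Nz$
gives
\[
\Th_L(\tau z)=(2\sqrt N\,z/i)^{n/2}\,\Th_{\wt L}(z).
\]
Since $\Delta$ has period $1/2$ and $\eta(-1/z)=(z/i)^{1/2}\eta(z)$, we also
have $\Delta(\tau z)=(2\sqrt N\,z/i)^{D_N/2}\Delta(z)$. Writing $\wt F$ for
$F\circ\tau$ when $F$ is a $G$-invariant function, we obtain
\begin{equation}\label{second}
\wt f=\frac{\Th_{\wt\La}}{\Th_{\wt C}^{\,k}},\qquad
\wt h=\frac{\Th_{\wt C}^{\,s}}{\Delta}.
\end{equation}
Thus $f$ and $h$ are meromorphic functions on the compact Riemann surface of
$G$. The cusps $\infty$ and $1/2$ are distinct, since $h=q^{-2}+\cdots$ has a
pole at the first and, by \eqref{min}, a zero at the second. A local parameter
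at $\infty$ is $q$. A local parameter at $1/2$, in the coordinate given by
$\tau$, is $q^\kappa$ for some $\kappa>0$.

Let $F'=q\,dF/dq$, and let $[F]_0$ denote the constant term of a $q$-series.

\begin{lemma}\label{res}
If $F$ is a polynomial in $f$ and $h$, then
$[Ff']_0+\kappa^{-1}[\wt F\wt f\,']_0=0$.
\end{lemma}

\paragraph{Proof.}
The differential $F\,df$ is holomorphic away from the two cusps, and the two
terms are its residues there.~~~$\bsq$

\section{The proofs of Theorems \ref{th1} and \ref{th2}}

\paragraph{Proof of Theorem \ref{th2}.}
Write $k+l=ms$ with $1\le l\le s$, so that $m=[n/D_N]+1$. We suppose that
$\mu>2m$, and must show that $N$ is odd, $l=m=1$ and $\mu=3$. Since
$h^m=\theta^{k+l}/\Delta^m$,
\begin{equation}\label{main}
-l\,h^mf'=\frac{k\,\Th_\La\,(\theta^l)'-l\,\Th_\La'\,\theta^l}{\Delta^m}
=\Delta^{-m}\sum_{u\in\La,\ v\in C^l}(kv^2-lu^2)\,q^{u^2+v^2}.
\end{equation}
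By \eqref{second}, the same formula gives $-l\,\wt h^m\wt f\,'$ when the sum is
taken over $u\in\wt\La$, $v\in\wt C^l$. Let $R$ and $\wt R$ be the constant
terms of these two series. Lemma~\ref{res} says that
\begin{equation}\label{rel}
R+\kappa^{-1}\wt R=0 .
\end{equation}

The product for $\eta$ shows that $\Delta^{-m}=\sum_{j\ge0}p_jq^{2j-2m}$ with
every $p_j>0$. So $R$ and $\wt R$ are linear combinations, with positive
coefficients, of the numbers $kv^2-lu^2$ for which $u^2+v^2$ is one of
$0,2,\ldots,2m$.

In $\wt R$ we have $v^2\ge4l/s$ by \eqref{min}, and therefore
\begin{equation}\label{key}
kv^2-lu^2=ms\,v^2-l(u^2+v^2)\ge4ml-2ml>0 .
\end{equation}
In $R$ we have $u=0$, because $\mu>2m$, and so $kv^2-lu^2=kv^2\ge0$. Hence
\eqref{rel} forces $R=\wt R=0$, and $C^l$ has no nonzero vector of even norm at
most $2m$. But $C^l$ always has a vector of norm 4, and it has one of norm 2 if
$l\ge2$ or $N$ is even. So $N$ is odd and $l=m=1$, that is, $n=D_N-\dim C$.

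It remains to exclude $\mu\ge4$ in this case. The only pole of $h$ is a double
pole at $\infty$, so its only zero, at $1/2$, is double. By \eqref{min} and
\eqref{second}, $\wt h$ begins with $q^4$. Hence $\kappa=2$, and $\wt f$ and
$\wt h$ are Laurent series in $q^2$. Since $0\notin\wt C$, every exponent in
$\wt h\wt f=\Th_{\wt C}\Th_{\wt\La}/\Delta$ exceeds $-2$, and by \eqref{main}
the same holds for $\wt h\wt f\,'$. Both are therefore power series, and the
second has constant term $-\wt R=0$. It follows that
$\wt h^2(1-\wt f)\wt f\,'$ has no constant term, and Lemma~\ref{res} gives
\begin{equation}\label{exc}
[h^2(1-f)f']_0=0 .
\end{equation}
Now $-h^2(1-f)f'=\Delta^{-2}AB$, where
\[
A=\theta\,(\theta^k-\Th_\La),\qquad B=k\,\Th_\La\theta'-\Th_\La'\theta .
\]
If $\mu\ge4$ then $A=\theta(\theta^k-1)+O(q^4)$ and $B=k\theta'+O(q^4)$. Both
series begin with $2kq$ and have nonnegative coefficients up to $q^3$. So in
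$AB$ the constant term is zero, the coefficient of $q^2$ is positive, and that
of $q^4$ is nonnegative. As $\Delta^{-2}=q^{-4}+2sq^{-2}+\cdots$, we find
$[\Delta^{-2}AB]_0>0$, contrary to \eqref{exc}.~~~$\bsq$

\paragraph{Proof of Theorem \ref{th1}.}
Take $N=1$, $C=\ZZ$, $s=24$ and $k=n$ in the preceding proof. Rational
equivalence entered only through Lemma~\ref{inv}, which for $N=1$ was proved
for every unimodular lattice.~~~$\bsq$

\paragraph{Remarks.}
(1)~The inequality $R\le0$ follows from \eqref{rel} and \eqref{key} without any
assumption on $\mu$. For $N=1$, $n\le23$ and $\mu\ge2$ it says that $\La$ has
at least $2n(23-n)$ vectors of norm 2, a result of Elkies \cite{El}. See
\cite{Ne} for the analogous counts when $N>1$.

(2)~Equation \eqref{exc} also holds when $\mu=3$, and it then determines the
number $a_3$ of minimal vectors. For $N=1$ we have
$A=46q+1104q^2+(16192-a_3)q^3+\cdots$ and $B=46q-3a_3q^3+\cdots$. This gives
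$a_3=4600$, the kissing number of the shorter Leech lattice.

\end{document}
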